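\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mult}{^\times}
\newcommand{\inv}{^{-1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}
\title{On periods for inseparable quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two multiplicity one theorems for an inseparable quadratic
extension $E/F$ of local fields. An irreducible representation of
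$\GL_n(E)$ has at most one $\GL_n(F)$-invariant linear form up to
scalars, and the same is true of $\GL_{2n}(F)$ and its subgroup
$\GL_n(E)$. For the first pair, a generic representation has such a
form exactly when its Langlands parameter is orthogonal. For the
second, a supercuspidal representation has one exactly when its
parameter is symplectic with root number $1$. Over function fields of
characteristic two, where the metaplectic construction of Bump and
Ginzburg is unavailable, the first period detects the pole of the
symmetric square $L$-function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the two standard periods on general linear groups
that are attached to a quadratic extension of fields. Their theory has
been developed for separable extensions, and it rests on the Galois
involution. We treat the remaining case, in which the extension is
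inseparable. There is then no Galois involution, and one of the two
groups in each pair is no longer reductive over the base field.
Multiplicity one nevertheless survives, and the criteria for the
existence of a period become simpler.

Let us fix some notation. Let $E/F$ be a quadratic extension of
non-archimedean local fields, and let $(G,H)$ be one of the pairs
$$
\text{(I)}\quad (\GL_n(E),\GL_n(F)),
\qquad\qquad
\text{(II)}\quad (\GL_{2n}(F),\GL_n(E)).
$$
Representations are smooth and complex. For an irreducible
representation $\pi$ of $G$, put
$$
m(\pi)=\dim\Hom_H[\pi,\C],
$$
and call $\pi$ \emph{distinguished} if $m(\pi)\neq0$. We write
$\pi^\vee$ for the contragredient of $\pi$, and $\phi_\pi$ for its
Langlands parameter, a representation of the product of the Weil group
with $\SL_2(\C)$.

The following theorem is due to Flicker \cite{fl-dist} for the pair (I)
and to Guo \cite{guo} for the pair (II).

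\begin{thm}
\label{thm:known}
Suppose that $F$ has characteristic zero. Then $m(\pi)\leq1$ for every
irreducible representation $\pi$ of $G$. If $\pi$ is distinguished, then
$\pi^\vee$ is isomorphic to the Galois conjugate of $\pi$ in case (I),
and to $\pi$ in case (II).
\end{thm}

Flicker's argument applies to any separable extension. Broussous and
Matringe \cite{bm} have extended Guo's theorem to inner forms and to odd
characteristic. We have not found the inseparable case in the
literature. In that case $F$ has characteristic two, and it is the
subfield $E^2$ of squares in $E$.

\begin{thm}
\label{thm:mult1}
Suppose that $E/F$ is inseparable. For either pair, and every
irreducible representation $\pi$ of $G$, we have $m(\pi)\leq1$. If $\pi$
is distinguished, then $\pi^\vee\cong\pi$.
\end{thm}

The next two theorems say which self-dual representations occur.

\begin{thm}
\label{thm:orth}
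Suppose that $E/F$ is inseparable. An irreducible generic representation
$\pi$ of $\GL_n(E)$ is distinguished by $\GL_n(F)$ if and only if
$\phi_\pi$ preserves a non-degenerate symmetric bilinear form.
\end{thm}

\begin{thm}
\label{thm:symp}
Suppose that $E/F$ is inseparable. An irreducible supercuspidal
representation $\pi$ of $\GL_{2n}(F)$ is distinguished by $\GL_n(E)$ if
and only if $\phi_\pi$ preserves a non-degenerate alternating form and
$\epsilon(\frac12,\phi_\pi)=1$.
\end{thm}

In characteristic different from two, representations of orthogonal type
are detected by a period against two theta representations of the
metaplectic double cover of $\GL_n$; see Bump and Ginzburg \cite{bg},
Takeda \cite{ta} and Yamana \cite{ya}. The definition of that cover
requires $-1\neq1$ in the field. Theorem~\ref{thm:orth} provides a
substitute in characteristic two, which is an ordinary period over the
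image of the Frobenius map. It works globally as well.

\begin{thm}
\label{thm:global}
Let $E$ be a global function field of characteristic two, and let
$F=E^2$. Let $\Pi$ be a cuspidal automorphic representation of
$\GL_n(\A_E)$ whose central character has trivial square. Then the
partial $L$-function $L^S(s,\Pi,\Sym^2)$ has a pole at $s=1$ if and only
if
$$
\mathcal{P}(\varphi)=
\int_{\A_F\mult\GL_n(F)\backslash\GL_n(\A_F)}\varphi(h)\,dh
$$
is nonzero for some $\varphi\in\Pi$.
\end{thm}

For the pair (I), theorem~\ref{thm:mult1} follows from a short lemma in
linear algebra and the method of Gelfand and Kazhdan \cite{gk}. The other
local results come from a comparison theorem (theorem~\ref{thm:compare}).
It says that, at any fixed level, the Hecke module of functions on
$H\backslash G$ is the same for $E/F$ as for a sufficiently ramified
quadratic extension of $2$-adic fields. The idea of extending Kazhdan's
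isomorphism of Hecke algebras \cite{kaz} to such modules is due to
Aizenbud, Avni and Gourevitch \cite{aag}, who applied it to other pairs.
We argue directly with lattices.

\begin{remark}
The comparison theorem applies to every irreducible representation. The
hypotheses on $\pi$ in theorems~\ref{thm:orth} and~\ref{thm:symp} are
those of the results in characteristic zero that we quote, due to
Matringe \cite{ma} and Xue \cite{xue}. We do not classify the remaining
distinguished representations.
\end{remark}

The direct proof for the pair (I) is in \S\ref{sec:direct}. The
comparison theorem is stated in \S\ref{sec:setup} and proved in
\S\S\ref{sec:strategy}--\ref{sec:completed}. In \S\ref{sec:zero} we
deduce theorems~\ref{thm:mult1}, \ref{thm:orth} and~\ref{thm:symp} from
it, which gives a second proof of multiplicity one for the pair (I).
Theorem~\ref{thm:global} is proved in \S\ref{sec:global}, independently
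of the other sections, by adapting Flicker's integral for the Asai
$L$-function \cite{fl-twist}.

\section{Multiplicity one for $\GL_n(F)$ inside $\GL_n(E)$}
\label{sec:direct}

In this section $E/F$ is inseparable, $G=\GL_n(E)$, and $H=\GL_n(F)$.

\subsection{A lemma in linear algebra}
The following holds for any inseparable quadratic extension of fields.

\begin{lemma}
\label{lem:coset}
For every $g\in G$, we have $g\inv\in HgH$.
\end{lemma}

\begin{proof}
Write $E=F(\theta)$, and $g=a+\theta b$ with $a,b\in M_n(F)$. The
polynomial $\det(a+Tb)$ does not vanish at $\theta$, so it is nonzero.
Since $F$ is imperfect, it is infinite, and we can find $c\in F$ such
that $h=a+cb$ lies in $H$. Put
$$
g_1=h\inv g=1+(\theta-c)h\inv b.
$$
As the characteristic is two,
$$
g_1^2=1+(\theta-c)^2(h\inv b)^2\in G\cap M_n(F)=H.
$$
Thus $g_1\inv\in Hg_1$, and $g\inv=g_1\inv h\inv$ lies in $Hg_1H=HgH$.
\end{proof}

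\subsection{Proof of theorem~\ref{thm:mult1} for the pair (I)}
The group $G$ is a Zariski open subset of the $F$-vector space $M_n(E)$,
and $H\times H$ acts on it algebraically. Inversion normalizes this
action, and by lemma~\ref{lem:coset} it preserves each orbit. By
theorems~6.13 and~6.15 of \cite{bz}, every $H$-bi-invariant distribution
on $G$ is therefore invariant under inversion. The criterion of Gelfand
and Kazhdan, cf.\ lemma~4.2 of \cite{pr}, now gives
$$
m(\pi)\,m(\pi^\vee)\leq1.
$$
On the other hand, $\pi^\vee$ is isomorphic to the representation
$g\mapsto\pi({}^t\!g\inv)$, by \cite{gk} or theorem~7.3 of \cite{bz}.
Since $g\mapsto{}^t\!g\inv$ preserves $H$, we get $m(\pi)=m(\pi^\vee)$,
and so $m(\pi)\leq1$.

Suppose that $m(\pi)=1$, and let $T$ be the generalized matrix
coefficient formed from nonzero $H$-invariant linear forms on $\pi$ and
$\pi^\vee$. The convolutions of $T$ with test functions on one side form
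a $G$-module isomorphic to $\pi$, and those on the other side form one
isomorphic to $\pi^\vee$. Inversion fixes $T$ and exchanges the two
sides. Hence $\pi\cong\pi^\vee$.
\qed

\section{Close fields: Basic setup and notation}
\label{sec:setup}

Until the end of \S\ref{sec:zero}, $E/F$ is an inseparable quadratic
extension of local fields. Thus, for a finite field $k$ of
characteristic two,
$$
F=k((\varpi)),\qquad E=F(\theta),\qquad\theta^2=\varpi.
$$
Let $l\geq2$ be an integer. To the unramified extension of
$\mathbb{Q}_2$ with residue field $k$, adjoin an element $\varpi'$ with
$\varpi'^{\,l}=2$, and call the resulting field $F'$. Let
$E'=F'(\theta')$, where $\theta'^2=\varpi'$. There are compatible ring
isomorphisms
$$
\cO_F/\varpi^l\cong\cO_{F'}/\varpi'^{\,l},
\qquad
\cO_E/\varpi^l\cong\cO_{E'}/\varpi'^{\,l},
$$
which take $\varpi$ to $\varpi'$ and $\theta$ to $\theta'$.

To treat both pairs at once, write $G=\GL_N(D)$ and $H=B\mult=B\cap G$,
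where
$$
\begin{array}{llll}
\text{(I)} & D=E, & N=n, & B=M_n(F),\\
\text{(II)} & D=F, & N=2n, & B=M_n(E).
\end{array}
$$
In case (II), $B$ is embedded in $M_{2n}(F)$ by replacing each entry
$x+y\theta$ with the block
$\left(\begin{smallmatrix}x&\varpi y\\y&x\end{smallmatrix}\right)$.
Let $\varpi_D$ be $\theta$ in case (I) and $\varpi$ in case (II). For
$m\geq1$, let
$$
\cA=M_N(\cO_D),\qquad K=\cA\mult,\qquad K_m=1+\varpi^m\cA.
$$
A prime denotes the corresponding object for $E'/F'$. We say that
$x\in\cA$ and $x'\in\cA'$ are \emph{congruent} if their images correspond
under the isomorphism $\cA/\varpi^l\cong\cA'/\varpi'^{\,l}$.

Fix $m$, and let $\cH$ be the algebra of compactly supported
$K_m$-bi-invariant measures on $G$. For $g\in G$, let $[g]\in\cH$ be the
probability measure supported on $K_mgK_m$. For integers
$\nu_1\geq\cdots\geq\nu_N$, put
$t_\nu=\diag(\varpi_D^{\nu_1},\ldots,\varpi_D^{\nu_N})$. We recall
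Kazhdan's theorem \cite{kaz}.

\begin{thm}
\label{thm:kazhdan}
If $l$ is large enough, there is an algebra isomorphism $\cH\to\cH'$
which takes $[k_1t_\nu k_2]$ to $[k_1't_\nu'k_2']$ whenever $k_i\in K$
and $k_i'\in K'$ are congruent.
\end{thm}

By Bernstein \cite{be}, the functor $V\mapsto V^{K_m}$ is an equivalence
from the category of representations generated by their $K_m$-fixed
vectors to the category of $\cH$-modules. Thus an irreducible
representation $\pi$ of $G$ with $\pi^{K_m}\neq0$ determines an
irreducible representation $\pi'$ of $G'$. The isomorphism
$\cH\to\cH'$ commutes with inversion, so $(\pi^\vee)'\cong(\pi')^\vee$.

\begin{thm}
\label{thm:compare}
Suppose that $l>m$, and that theorem~\ref{thm:kazhdan} holds for $l$.
Then the spaces of functions on $H\backslash G/K_m$ and on
$H'\backslash G'/K_m'$ are isomorphic as modules over $\cH\cong\cH'$.
Consequently, $m(\pi)=m(\pi')$ for every irreducible $\pi$ with
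$\pi^{K_m}\neq0$.
\end{thm}

\section{General strategy for the comparison}
\label{sec:strategy}

The set $H\backslash G/K$ is infinite in general, whereas the two fields
agree only modulo a fixed power of the uniformizer. So we cannot simply
approximate representatives of the double cosets. We will write down
representatives by formulas that make sense over both fields, and
approximate only the matrices that pass from one representative to
another. The next two propositions make this possible.

In case (I), put
$$
g_0=(1),\qquad g_1=(\theta),\qquad
g_j=\begin{pmatrix}\theta^j&-\theta\\0&1\end{pmatrix}\quad(j\geq2).
$$
In case (II), put $g_j=\diag(1,\varpi^j)$ for $j\geq0$. If
$\lambda=(j_1,\ldots,j_r)$ is a sequence for which the sizes of the
$g_{j_i}$ add up to $N$, let $g_\lambda\in G$ be the block diagonal
matrix with these blocks. The same formulas define $g_\lambda'\in G'$.

\begin{prop}
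\label{prop:cartan}
We have $G=\bigcup_\lambda Hg_\lambda K$ and
$G'=\bigcup_\lambda H'g_\lambda'K'$.
\end{prop}

It will not matter whether these unions are disjoint. Put
$$
\Lambda(\lambda,\mu)=g_\lambda\inv Bg_\mu\cap\cA.
$$

\begin{prop}
\label{prop:lift}
For all $\lambda$ and $\mu$, each element of $\Lambda(\lambda,\mu)$ is
congruent to an element of $\Lambda'(\lambda,\mu)$, and conversely.
\end{prop}

The point is that no bound on $\lambda$ or $\mu$ in terms of $l$ is
needed.

We will use coordinates on the $F$-vector space $M_N(D)$. In case (II)
these are the matrix entries, and in case (I) they are the coefficients
of $1$ and $\theta$ in the entries. Thus $\cA$ is the set where all
coordinates are integral. To prove proposition~\ref{prop:lift}, it
suffices to establish the following.
\begin{itemize}
\item[$(*)$]
The subspace $g_\lambda\inv Bg_\mu$ is defined by equations which express
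some of the coordinates as linear combinations of the remaining ones,
with coefficients in $\Z[\varpi]$. The same equations, with $\varpi'$ in
place of $\varpi$, define $g_\lambda'^{-1}B'g_\mu'$.
\end{itemize}
Indeed, one then chooses congruent values for the free coordinates and
uses the equations to define the others. Since $g_\lambda$ and $g_\mu$
are block diagonal, $(*)$ can be checked one block at a time.

The next two sections use only that $\cO_E=\cO_F\oplus\theta\cO_F$ and
that $\theta^2=\varpi$ is a uniformizer of $F$. We keep track of all
signs, so that the arguments apply equally to $E'/F'$.

\section{The first pair}
\label{sec:first}

\subsection{Proof of proposition~\ref{prop:cartan}}
We must show that each $\cO_E$-lattice $L$ in $E^n=F^n\oplus\theta F^n$
has the form $hg_\lambda\cO_E^n$ with $h\in H$. Let
$$
M=\{y\in F^n\mid x+\theta y\in L\text{ for some }x\in F^n\},
$$
an $\cO_F$-lattice in $F^n$. If $x+\theta y\in L$, then
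$\varpi y+\theta x\in L$, and so $x\in M$. Hence
$L\subset M\oplus\theta M=\cO_EM$. Let $Q=\cO_EM/L$. The map $M\to Q$ is
surjective, because each element of $\theta M$ is congruent modulo $L$ to
an element of $M$.

Write $Q$ as a direct sum of cyclic modules $\cO_E/\theta^j$ with
$j\geq1$. Take the element $1$ in each summand with $j=1$, and the
elements $1,\theta$ in each summand with $j\geq2$. These form a minimal
set of generators of $Q$ over $\cO_F$. Lifts of them to $M$ are linearly
independent modulo $\varpi$, so they are part of a basis of $M$. After
subtracting linear combinations of these lifts, we may assume that the
other basis vectors map to zero in $Q$.

In this basis, the kernel $L$ of $\cO_EM\to Q$ is a direct sum of
lattices of the forms
$$
\cO_E,\qquad\theta\cO_E,\qquad
\{(a,b)\in\cO_E^2\mid a+b\theta\in\theta^j\cO_E\}\quad(j\geq2).
$$
These are spanned by the columns of $g_0$, $g_1$ and $g_j$, respectively.
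\qed

\subsection{Proof of proposition~\ref{prop:lift}}
For $u=x+y\theta$ with $x,y\in F$, write $\partial u=y$ and
$\bar u=x-y\theta$. In the basis $1,\theta$, these two operations and
multiplication by $\theta$ have matrices with entries in $\Z[\varpi]$. We
check $(*)$ for the space of matrices $z=g_i\inv hg_j$, where $h$ runs
over all matrices of the appropriate size with entries in $F$.

\textbf{Case 1:} $i,j\geq2$.
For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
$$
u=a+c\theta,\qquad v=(b-c\varpi)+(d-a)\theta.
$$
The map $h\mapsto(u,v)$ is a bijection from $M_2(F)$ to $E\times E$, and
$$
z=
\begin{pmatrix}\theta^{-i}&\theta^{1-i}\\0&1\end{pmatrix}
h
\begin{pmatrix}\theta^j&-\theta\\0&1\end{pmatrix}
=
\begin{pmatrix}
\theta^{j-i}u&\theta^{-i}v\\
\theta^j\,\partial u&\bar u+\partial v
\end{pmatrix}.
$$
If $j\leq i$, take $z_{11}$ and $z_{12}$ as the free entries. Then
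$u=\theta^{i-j}z_{11}$ and $v=\theta^iz_{12}$. If $j>i$, take $z_{12}$
and $z_{22}$ as the free entries. Then $v=\theta^iz_{12}$ and
$u=\bar z_{22}-\partial v$. In both situations, the formulas for the two
remaining entries involve no negative power of $\theta$.

\textbf{Case 2:} $i\geq2$ and $j\leq1$.
For $h={}^t(a,c)$, we have
$z={}^t(\theta^{j-i}(a+c\theta),\theta^jc)$. So $z_1$ is arbitrary, and
$z_2=\theta^j\partial(\theta^{i-j}z_1)$.

\textbf{Case 3:} $i\leq1$ and $j\geq2$.
For $h=(c,d)$, we have $z=(\theta^{j-i}c,\theta^{-i}(d-c\theta))$. So
$z_2$ is arbitrary, and $z_1=-\theta^{j-i}\partial(\theta^iz_2)$.

\textbf{Case 4:} $i,j\leq1$.
The space is $\theta^{j-i}F$, which is $F$ or $\theta F$. It is defined
by the vanishing of one coordinate.
\qed

\section{The second pair}
\label{sec:second}

Let $L$ be an $\cO_F$-lattice in $E^n$. By Nakayama's lemma, $L$ contains
an $\cO_E$-basis of $\cO_EL$. Let $L_0$ be the $\cO_F$-span of this
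basis. Then
$$
L_0\subset L\subset L_0\oplus\theta L_0,
$$
so $L=L_0\oplus\theta L_1$ for a sublattice $L_1$ of $L_0$. Choose a
basis $f_1,\ldots,f_n$ of $L_0$ such that $L_1$ has a basis of the form
$\varpi^{j_1}f_1,\ldots,\varpi^{j_n}f_n$. The $f_r$ form a basis of $E^n$
over $E$, and
$$
L=\bigoplus_r(\cO_F+\varpi^{j_r}\theta\cO_F)f_r.
$$
This proves proposition~\ref{prop:cartan}.

For proposition~\ref{prop:lift}, we compute
$$
g_i\inv\begin{pmatrix}x&\varpi y\\y&x\end{pmatrix}g_j
=
\begin{pmatrix}x&\varpi^{j+1}y\\\varpi^{-i}y&\varpi^{j-i}x\end{pmatrix}.
$$
The space of these matrices is defined by
$z_{12}=\varpi^{i+j+1}z_{21}$, together with
$z_{22}=\varpi^{j-i}z_{11}$ if $j\geq i$, or
$z_{11}=\varpi^{i-j}z_{22}$ if $j<i$. So $(*)$ holds.

\section{Proof of the comparison theorem completed}
\label{sec:completed}

Recall that $l>m\geq1$. Let
$$
X=\{x\in\cA\cap G\mid\varpi x\inv\in\cA\}.
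$$
This set contains $K$, and is stable under multiplication by $K$ on
either side. If $x\in X$ and $x'$ is congruent to $x$, then $x'\in X'$.
To see this, choose $w'$ congruent to $\varpi x\inv$, and note that
$x'w'\in\varpi'+\varpi'^{\,l}\cA'\subset\varpi'K'$.

\begin{lemma}
\label{lem:match}
Let $x\in X$ and $y\in K$ be congruent to $x'$ and $y'$. Then
$$
Hg_\lambda xK_m=Hg_\mu yK_m
\iff
H'g_\lambda'x'K_m'=H'g_\mu'y'K_m'.
$$
\end{lemma}

\begin{proof}
Suppose that $g_\lambda x\kappa=hg_\mu y$, with $h\in H$ and
$\kappa\in K_m$. Then
$$
z=g_\lambda\inv hg_\mu=x\kappa y\inv
$$
lies in $\Lambda(\lambda,\mu)$. By proposition~\ref{prop:lift}, it is
congruent to an element $z'=g_\lambda'^{-1}h'g_\mu'$ with $h'\in B'$.
Choose $\kappa'\in K_m'$ congruent to $\kappa$. Since $zy=x\kappa$, there
is an $a'\in\cA'$ such that
$$
z'y'=x'\kappa'+\varpi'^{\,l}a'
=x'\bigl(\kappa'+\varpi'^{\,l-1}(\varpi'x'^{-1})a'\bigr)\in x'K_m'.
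$$
In particular $z'$ is invertible, so $h'\in B'\cap G'=H'$, and
$h'g_\mu'y'\in g_\lambda'x'K_m'$. The converse follows by exchanging the
roles of the two fields.
\end{proof}

By proposition~\ref{prop:cartan} and the case $x\in K$ of the lemma,
there is a well-defined bijection
$$
\beta:H\backslash G/K_m\longrightarrow H'\backslash G'/K_m',
\qquad
Hg_\mu yK_m\longmapsto H'g_\mu'y'K_m',
$$
where $y\in K$ and $y'$ are congruent. The general case of the lemma then
says that
\begin{equation}
\label{eq:beta}
\beta(Hg_\lambda xK_m)=H'g_\lambda'x'K_m'
\end{equation}
whenever $x\in X$ and $x'$ are congruent.

Let $t\in X$ and $t'$ be congruent. Since $t\inv K_lt\subset K_m$, the
action of $[t]$ on a function $f$ on $H\backslash G/K_m$ is given by
$$
([t]f)(g_\lambda y)
=\frac1{[K_m:K_l]}\sum_{\kappa\in K_m/K_l}f(g_\lambda y\kappa t).
$$
Congruence identifies $K_m/K_l$ with $K_m'/K_l'$, and $y\kappa t\in X$
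for $y\in K$. Hence \eqref{eq:beta} shows that $\beta$ carries the action
of $[t]$ to that of $[t']$.

This applies to the elements of $K$, and to the elements $t_\nu$ with
$\nu=(1,\ldots,1,0,\ldots,0)$. For all of these, $[t']$ is the image of
$[t]$ under Kazhdan's isomorphism. Together with the inverse of
$[\varpi_D]$, they generate $\cH$. This follows from the Cartan
decomposition and the standard relations
$$
[k_1t_\nu k_2]=[k_1][t_\nu][k_2],
\qquad
[t_\nu][t_\rho]=[t_{\nu+\rho}].
$$
So $\beta$ induces an isomorphism of Hecke modules. Finally, Frobenius
reciprocity and Bernstein's equivalence of categories give
$$
\Hom_H[\pi,\C]
=\Hom_G[\pi,C^\infty(H\backslash G)]
=\Hom_\cH[\pi^{K_m},C^\infty(H\backslash G)^{K_m}],
$$
and similarly for $\pi'$. Theorem~\ref{thm:compare} follows.

\section{Using the results in characteristic zero}
\label{sec:zero}

Let $\pi$ be an irreducible representation of $G$. Fix $m$ with
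$\pi^{K_m}\neq0$, and let $l$ be large.

\subsection{Proof of theorem~\ref{thm:mult1}}
By theorems~\ref{thm:compare} and~\ref{thm:known}, we have
$m(\pi)=m(\pi')\leq1$ for both pairs. Suppose that we are in case (II)
and that $\pi$ is distinguished. Then
$(\pi^\vee)'\cong(\pi')^\vee\cong\pi'$, so $\pi^\vee\cong\pi$. In case
(I), self-duality was proved in \S\ref{sec:direct}.
\qed

\subsection{Langlands parameters}
Let $W_D$ be the Weil group of $D$, and $I_D^r$ its ramification
subgroups in the upper numbering. Fix an integer $r\geq1$ such that
$\phi_\pi$ is trivial on $I_D^r$. We use the following theorem. The
isomorphism and its properties are due to Deligne \cite{de}. For the last
assertion see Ganapathy \cite{ga}, or Aubert, Baum, Plymen and Solleveld
\cite{abps}.

\begin{thm}
\label{thm:deligne}
For $l\geq r$ there is an isomorphism $W_D/I_D^r\cong W_{D'}/I_{D'}^r$.
It respects inertia groups and Frobenius classes, and it preserves
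$\epsilon$-factors for corresponding additive characters. If $l$ is large
enough, it carries $\phi_\pi$ to $\phi_{\pi'}$.
\end{thm}

In particular, $\pi'$ is supercuspidal if $\pi$ is. It is also generic if
$\pi$ is, since genericity means that the segments which make up the
parameter are unlinked.

Let $\sigma$ generate $\Gal(E'/F')$. The element
$\sigma\theta'-\theta'=-2\theta'$ has valuation $2l+1$ in $E'$. So the
ramification break of $E'/F'$ is $2l$, and the Herbrand function of
$E'/F'$ is the identity on $[0,2l]$. By chapter~IV of \cite{se}, we
conclude that for $r\leq2l$,
\begin{equation}
\label{eq:ram}
I_{F'}^r\not\subset W_{E'},
\qquad
I_{F'}^r\cap W_{E'}=I_{E'}^r.
\end{equation}

\subsection{Proof of theorem~\ref{thm:orth}}
Choose $s\in W_{F'}\smallsetminus W_{E'}$. Following \S3 of \cite{ggp}, a
representation $\phi$ of $W_{E'}\times\SL_2(\C)$ is called
\emph{conjugate-orthogonal} if it carries a non-degenerate bilinear form
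$b$ such that
$$
b(\phi(w)x,\phi(sws\inv)y)=b(x,y),
\qquad
b(y,x)=b(x,\phi(s^2)y),
$$
for all $w$, $x$ and $y$. The notion does not depend on $s$.

\begin{thm}
\label{thm:matringe}
An irreducible generic representation of $\GL_n(E')$ is distinguished by
$\GL_n(F')$ if and only if its parameter is conjugate-orthogonal.
\end{thm}

This is Matringe's classification \cite{ma}, combined with the case of
discrete series, for which see \cite{kab,akt,ar,he}.

By \eqref{eq:ram}, we may take $s$ in the normal subgroup $I_{F'}^r$ of
$W_{F'}$. Then $s^2$, and the commutators $sws\inv w\inv$ for
$w\in W_{E'}$, lie in $I_{F'}^r\cap W_{E'}=I_{E'}^r$. The parameter
$\phi_{\pi'}$ is trivial on this group. So for $\phi=\phi_{\pi'}$, the
two conditions on $b$ say just that it is invariant and symmetric. Thus
$\pi'$ is distinguished if and only if $\phi_{\pi'}$ is orthogonal.
Theorems~\ref{thm:compare} and~\ref{thm:deligne} give the same statement
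for $\pi$.
\qed

\subsection{Proof of theorem~\ref{thm:symp}}
Let $\omega$ be the quadratic character attached to $E'/F'$. All
$\epsilon$-factors are taken at $\frac12$. For symplectic parameters they
do not depend on the additive character. The following case of a
conjecture of Prasad and Takloo-Bighash \cite{ptb} was proved by Xue
\cite{xue}.

\begin{thm}
\label{thm:xue}
An irreducible supercuspidal representation of $\GL_{2n}(F')$ with
parameter $\phi$ is distinguished by $\GL_n(E')$ if and only if $\phi$ is
symplectic and
$$
\epsilon(\phi)\,\epsilon(\phi\otimes\omega)\,\omega(-1)^n=1.
$$
\end{thm}

We also need theorem~4.6 of Deligne and Henniart \cite{dh}. Applied to
the wildly ramified character $\omega$, it provides an element
$\gamma\in F'^\times$ such that
$$
\epsilon(V\otimes\omega,\psi)=(\det V)(\gamma)
$$
for every virtual representation $V$ of $W_{F'}$ of dimension zero whose
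breaks are less than half the break of $\omega$.

Suppose that $\phi=\phi_{\pi'}$ is symplectic, and take $l>r$. The break
of $\omega$ is $2l$, so the formula applies to $V=\phi-2n\cdot1$, which
has trivial determinant. It gives
$$
\epsilon(\phi\otimes\omega)=\epsilon(\omega,\psi)^{2n}=\omega(-1)^n.
$$
The sign condition in theorem~\ref{thm:xue} thus reduces to
$\epsilon(\phi_{\pi'})=1$. We conclude again by
theorems~\ref{thm:compare} and~\ref{thm:deligne}.
\qed

\section{The symmetric square $L$-function in characteristic two}
\label{sec:global}

In this section, $E$, $F$ and $\Pi$ are as in theorem~\ref{thm:global}.
The places of $E$ and $F$ are in bijection, and each $E_v/F_v$ is
inseparable of degree two. The central character of $\Pi$ is trivial on
$\A_F\mult$, which is the group of squares in $\A_E\mult$. By Lafforgue
\cite{la}, every local component $\Pi_v$ is tempered.

Choose $\theta\in E\smallsetminus F$ and a nontrivial character $\psi_0$
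of $\A_F/F$. Since $\A_E=\A_F\oplus\theta\A_F$, we can define a character
of $\A_E/E$ by $\psi(x+\theta y)=\psi_0(y)$. For $\xi\in E$,
\begin{equation}
\label{eq:psi}
\psi(\xi\A_F)=1\iff\xi\in F.
\end{equation}
This property lets us follow the method of \cite{fl-twist}.

Let $U_j$ be the unipotent radical of the standard parabolic subgroup of
type $(j,1,\ldots,1)$, and $P_j$ the mirabolic subgroup of $\GL_j$. For
$\varphi\in\Pi$, put
$$
\varphi_j(g)=\int_{U_j(E)\backslash U_j(\A_E)}
\varphi(ug)\,\psi(u_{j,j+1}+\cdots+u_{n-1,n})\inv\,du.
$$
Thus $\varphi_n=\varphi$, and $\varphi_1=W$ is a Whittaker function. Let
$e_1,\ldots,e_n$ be the standard row vectors, and let $\Phi$ be a
Schwartz function on $\A_F^n$.

\begin{lemma}
\label{lem:support}
On a subset of $\GL_n(\A_F)$ where $|\det|$ is constant, the function
$\varphi$ has compact support modulo $\GL_n(F)$, and
$\varphi_j(h)\Phi(e_nh)$ has compact support modulo $P_j(F)U_j(\A_F)$.
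\end{lemma}

\begin{proof}
A cusp form over a function field has compact support modulo $\GL_n(E)$
and the center. So, for $g$ in the support of $\varphi$ with $|\det g|$
fixed, the adelic heights $\|\xi g\|$ of all nonzero
$\xi\in\bigwedge^iE^n$ are bounded away from zero. For vectors over
$\A_F$, the height over $E$ is the square of the height over $F$.
Mahler's compactness criterion now gives the first assertion. The second
follows for $j=n$, since $F^n$ is discrete in $\A_F^n$.

For $j<n$, write $h=u\diag(x,a_{j+1},\ldots,a_n)k$, with
$u\in U_j(\A_F)$, $x\in\GL_j(\A_F)$, and $k$ in the standard maximal
compact subgroup. Suppose that $\varphi_j(h)\Phi(e_nh)\neq0$. The support
of $\Phi$ confines $a_n$ to a compact subset of $\A_F$. The smoothness of
$\varphi$ and the equivariance of $\varphi_j$ confine $a_i/a_{i+1}$ and
$e_jx/a_{j+1}$ to compact sets. Hence the $a_i$ and $e_jx$ lie in compact
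subsets of $\A_F$ and $\A_F^j$.

Next, $U_j(\A_E)h$ meets the support of $\varphi$. Taking
$\xi=e_{j+1}\wedge\cdots\wedge e_n$, we see that $|a_{j+1}\cdots a_n|$ is
bounded away from zero. So the $a_i$ lie in a compact subset of
$\A_F\mult$, and $|\det x|$ takes finitely many values. Taking
$\xi=\eta\wedge e_{j+1}\wedge\cdots\wedge e_n$, we see that $\|\eta x\|$
is bounded away from zero for all nonzero $\eta\in F^j$. Thus $x$ lies in
a compact set modulo $\GL_j(F)$. Since $e_jx$ is bounded, it lies in a
compact set modulo $P_j(F)$.
\end{proof}

In particular the period $\mathcal{P}(\varphi)$ converges. Consider the
Eisenstein series
$$
\mathcal{E}(h,\Phi,s)=|\det h|^s\int_{F\mult\backslash\A_F\mult}
\sum_{0\neq\xi\in F^n}\Phi(a\xi h)\,|a|^{ns}\,d\mult a.
$$
By \S4 of \cite{js}, it continues meromorphically, with at most a simple
pole at $s=1$. The residue there is $c\,\widehat\Phi(0)$, for a constant
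$c\neq0$. Let $I(s)$ be the integral of $\varphi(h)\mathcal{E}(h,\Phi,s)$
over $\A_F\mult\GL_n(F)\backslash\GL_n(\A_F)$. Then $I(s)$ has at most a
simple pole at $s=1$, and
\begin{equation}
\label{eq:res}
\operatorname{Res}_{s=1}I(s)=c\,\widehat\Phi(0)\,\mathcal{P}(\varphi).
\end{equation}

\begin{lemma}
\label{lem:unfold}
If the real part of $s$ is large, then
$$
I(s)=\int_{U_1(\A_F)\backslash\GL_n(\A_F)}
W(h)\,\Phi(e_nh)\,|\det h|^s\,dh.
$$
\end{lemma}

\begin{proof}
Let $I_j$ be the integral of $\varphi_j(h)\Phi(e_nh)|\det h|^s$ over
$$
P_j(F)U_j(\A_F)\backslash\GL_n(\A_F).
$$
Unfolding the Eisenstein series gives $I(s)=I_n$. We show that
$I_j=I_{j-1}$ for $j\geq2$. It is enough to do so for each value of
$|\det h|$ separately, and then lemma~\ref{lem:support} justifies the
manipulations below.

Let $V_j$ be the unipotent radical of $P_j$, a vector group of dimension
$j-1$. Expand $\varphi_j$ in a Fourier series on
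$V_j(E)\backslash V_j(\A_E)$, indexed by $\xi\in E^{j-1}$, and integrate
over $V_j(F)\backslash V_j(\A_F)$. By \eqref{eq:psi}, only the terms with
$\xi\in F^{j-1}$ remain. The term $\xi=0$ vanishes by cuspidality. The
others form one orbit of $\GL_{j-1}(F)$, with stabilizer $P_{j-1}(F)$.
Hence
$$
\int_{V_j(F)\backslash V_j(\A_F)}\varphi_j(vh)\,dv
=\sum_{\gamma\in P_{j-1}(F)\backslash\GL_{j-1}(F)}
\varphi_{j-1}(\gamma h).
$$
Inserting this in $I_j$ gives $I_{j-1}$.
\end{proof}

For factorizable data, the integral in lemma~\ref{lem:unfold} is a
product of local integrals
$$
Z_v(s)=\int_{U_1(F_v)\backslash\GL_n(F_v)}
W_v(h)\,\Phi_v(e_nh)\,|\det h|^s\,dh.
$$

\begin{prop}
\label{prop:local}
The local integrals have the following properties.
\begin{enumerate}[(a)]
\item
$Z_v(s)$ converges absolutely and is holomorphic for
$\operatorname{Re}s>0$.
\item
One can choose $W_v$ and $\Phi_v$ so that $Z_v(1)\neq0$.
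\item
For normalized unramified data, $Z_v(s)=L(s,\Pi_v,\Sym^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta_E$ and $\delta_F$ be the modulus characters of the Borel
subgroups over $E_v$ and $F_v$. On the diagonal torus of $\GL_n(F_v)$ we
have $\delta_E^{1/2}=\delta_F$. This cancels the factor $\delta_F\inv$ in
the Iwasawa decomposition of the measure.

Since $\Pi_v$ is tempered, $\delta_E^{-1/2}(a)W_v(ak)$ is bounded by a
polynomial in the valuations of the diagonal entries $a_i$ of $a$. The
integrand vanishes unless the $|a_i/a_{i+1}|$ and $|a_n|$ are bounded
above. This proves (a).

For (b), let $J$ be a small principal congruence subgroup of
$\GL_n(E_v)$. By \cite{gk}, there is a $W_v$ whose restriction to
$P_n(E_v)$ is supported on $U_1(E_v)(J\cap P_n(E_v))$ and equals $1$ on
$J\cap P_n(E_v)$. An element $p$ of this support is uniquely a product
$ub$, with $u\in U_1(E_v)$ and $b\in J\cap P_n(E_v)$ lower triangular. If
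$p$ has entries in $F_v$, then so do $u$ and $b$, and hence $W_v(p)=1$.
Now choose a compact open subgroup $J_0$ of $\GL_n(F_v)$ fixing $W_v$,
and let $\Phi_v$ be the characteristic function of $e_nJ_0$. The
integrand of $Z_v(1)$ is then non-negative, and it is positive near the
identity.

For (c), let $t=(t_1,\ldots,t_n)$ be the Satake parameter of $\Pi_v$. Let
$q$ be the cardinality of the common residue field of $E_v$ and $F_v$. A
uniformizer $\varpi$ of $F_v$ has valuation $2$ in $E_v$. So Shintani's
formula \cite{sh} gives
$W_v(\varpi^\nu)=\delta_F(\varpi^\nu)s_{2\nu}(t)$ for dominant $\nu$,
where $s_{2\nu}$ is a Schur function, and $W_v(\varpi^\nu)=0$ otherwise.
By Littlewood's identity,
$$
Z_v(s)=\sum_{\nu_1\geq\cdots\geq\nu_n\geq0}
s_{2\nu}(t)\,q^{-s(\nu_1+\cdots+\nu_n)}
=\prod_{i\leq j}(1-t_it_jq^{-s})\inv,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
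For factorizable data which are unramified and normalized outside $S$, we
have shown that
$$
I(s)=L^S(s,\Pi,\Sym^2)\prod_{v\in S}Z_v(s).
$$
By temperedness, enlarging $S$ does not change the order of $L^S$ at
$s=1$. If $\mathcal{P}$ is nonzero on $\Pi$, then it is nonzero on a
factorizable vector. Choosing $\widehat\Phi(0)\neq0$, we see from
\eqref{eq:res} and proposition~\ref{prop:local}(a) that $L^S$ has a pole
at $s=1$. Conversely, suppose that $L^S$ has a pole there, and choose the
data in $S$ as in proposition~\ref{prop:local}(b). Then $I(s)$ has a pole
at $s=1$, and $\mathcal{P}(\varphi)\neq0$ by \eqref{eq:res}.
\end{proof}

\begin{question}
Let $E/F$ be an inseparable quadratic extension of local fields, and
$\mathbf{G}$ a split reductive group over $F$. Which tempered
$L$-packets of $\mathbf{G}(E)$ contain a representation distinguished by
$\mathbf{G}(F)$? Theorem~\ref{thm:orth} suggests those whose parameter
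can be conjugated into the fixed points of a Chevalley involution of the
dual group. We have no evidence for this beyond $\GL_n$.
\end{question}

\end{document}
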